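\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{R}/\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}

\title{On the M\"obius function and digital characters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the M\"obius function has correlation
$O(e^{-c\sqrt d})$ with every character of the $d$ digits of an integer in a
fixed prime base. This contains the bounds of Bourgain and Pozdnyakov, which
have $d^{1/10}$ in place of $\sqrt d$. We sort characters by the position of a
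single digit rather than by Hamming weight, which removes the small weight
argument and most of the Type II analysis. Lower bounds on learning M\"obius
and a digital prime number theorem follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The M\"obius function $\mu$ is expected to be nearly orthogonal to every
sequence with a simple description. A natural family on which to test this is
built from digits. Fix a prime $p$, write $x=\sum_j x_jp^j$ in base $p$, and
for $a\in\F_p^d$ define the \emph{digital character}
\[
 \chi_a(x)=e\Bigl(\frac1p\sum_{0\le j<d}a_jx_j\Bigr),\qquad e(t)=e^{2\pi it}.
\]
For $p=2$, Green \cite{G} bounded the correlation of $\mu$ with $\chi_a$ when
few $a_j$ are nonzero. Bourgain \cite{B1} treated the remaining $a$ by
extending the work of Mauduit and Rivat \cite{MR} on the sum of digits.
Pozdnyakov \cite[Theorem 1.8]{P} carried both arguments over to every prime
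$p$, obtaining
\begin{equation}\label{eq:old}
 \max_{a\in\F_p^d}\Bigl|\sum_{x<p^d}\mu(x)\chi_a(x)\Bigr|<p^{d-d^{1/10}}
 \qquad\text{for all large }d.
\end{equation}
This is the central theorem of \cite{P}, where it is used to show that $\mu$ is
hard to learn. Our purpose is to give a simpler proof of it. We describe the
consequences first.

\subsection{Results on learning}
Let $C_p\subset\mathbb C$ be the group of $p$-th roots of unity. An integer
$0\le x<X$ can be encoded by its digits, as a point of $\cX=C_p^d$ with $X=p^d$.
It can also be encoded by its residues modulo distinct primes, as a point of
$\cX=\prod_{i\le d}C_{p_i}$ with $X=\prod p_i$. Give $\cX$ the uniform
probability measure. We say that an output $\phi:\cX\to\mathbb R$
\emph{gains $\varepsilon$} on a target $h$ if
$\norm{\phi-h}_2^2\le\norm h_2^2-\varepsilon$. The algorithms below are
recalled in Section~\ref{sec:learning}.

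\begin{thm}\label{thm:learning}
Let $\Delta=e^{-c\sqrt d}$ for the digit encoding, with a suitable $c=c(p)>0$.
Let $\Delta=(\log X)^{-A}$ for the residue encoding, with any fixed $A>0$. The
probability that an $\cX$-equivariant algorithm gains $\varepsilon>0$ on $\mu$
is
\begin{enumerate}
\item $\ll\min(n,\dim\mathcal H)\Delta/\varepsilon$ for a kernel method with
function space $\mathcal H$ and $n$ independent uniform samples;
\item $\ll (R/\sigma)\sqrt{T\Delta}+\Delta/\varepsilon$ for $T$ steps of noisy
gradient descent with clipping radius $R$ and noise level $\sigma$;
\item $\ll q\Delta/\sigma^2+\Delta/\varepsilon$ for $q$ correlational
statistical queries of tolerance $\sigma$, against a worst-case oracle.
\end{enumerate}
\end{thm}

Part (2) applies, for example, to any fully connected network with i.i.d.\
centered Gaussian initialization. If $T,R,\sigma^{-1},\varepsilon^{-1}$ are
polynomial in $d$, such a network gains $\varepsilon$ from the digits with
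probability $O(e^{-c'\sqrt d})$.

\subsection{The number-theoretic results}
Our main theorem is the following. It implies \eqref{eq:old}, since
$d^{1/10}=o(\sqrt d)$.

\begin{thm}\label{thm:main}
For every prime $p$ there is $c>0$ such that
\[
 \max_{a\in\F_p^d}\Bigl|\sum_{x<p^d}\mu(x)\chi_a(x)\Bigr|
 \ll_p p^de^{-c\sqrt d}.
\]
\end{thm}

The proof applies equally to the von Mangoldt function, and gives
\cite[Theorem 1.9]{P} with the same improved error term.

\begin{thm}\label{thm:pnt}
Let $\mathcal V\subseteq\F_p^d$ be an affine subspace. Put $\mathfrak S=1$ if
the coordinate $x_0$ is not constant on $\mathcal V$, $\mathfrak S=p/(p-1)$ if
it is a nonzero constant, and $\mathfrak S=0$ otherwise. For some $c=c(p)>0$,
\[
 \sum_{\substack{x<p^d\\(x_0,\dots,x_{d-1})\in\mathcal V}}\Lambda(x)
 =\mathfrak S\,|\mathcal V|+O_p\bigl(p^de^{-c\sqrt d}\bigr).
\]
\end{thm}

\subsection{Discussion}
The proofs in \cite{B1,P} ask how many $a_j$ are nonzero. We ask only whether
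\emph{one} nonzero $a_j$ lies at distance $\gg\sqrt d$ from both ends of the
expansion. If none does, then $\chi_a$ is constant on a few long progressions,
and the prime number theorem applies directly. If one does, that digit is
enough to give cancellation in the Type I and Type II sums. So there is no
small weight case. K\'atai's argument, the lemma on sparse rationals and the
minor arc bound for $\mu$ are not needed.

The Type II estimate becomes shorter for the same reason. Differencing leaves
only a window of digits, which we can now keep away from both ends. The
diagonal terms of its Fourier expansion form a Type I sum, and the other terms
are handled by Dirichlet approximation and one divisor count. This replaces the
band-limited approximation of $\chi_a$ and the separate treatment of low and
high windows in \cite{B1,P}.

Several ingredients are borrowed. Differencing, the control of carries and the
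use of an $\ell^1$ bound below the square root are due to Mauduit and Rivat
\cite{MR}. The movable window and the two-digit averaging in
Lemma~\ref{lem:l1} come from Bourgain \cite{B1}, and appear for general $p$ in
\cite{P}. Estimating Type I sums through an $L^1$ norm follows Fouvry and
Mauduit \cite{FM}, and Lemma~\ref{lem:rational} adapts a pointwise bound used
by Maynard \cite{Ma}. Exceptional zeros are excluded as in Green \cite{G}.

The better rate is a by-product. For $p=2$, Bourgain already stated an estimate
for $\Lambda$ sharper than \eqref{eq:old} in \cite[\S2]{B2}; see also
\cite{BS}. M\"ullner and Shubin \cite{MS} have recently treated digital
functions in several bases at once by means of Gowers norms. That route does
not cover every $\chi_a$, since a character with one nonzero $a_j$ correlates
with a linear phase.

The proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:fourier}
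and~\ref{sec:proof} and does not depend on Section~\ref{sec:learning}. No result
of \cite{B1,G,MR,P} is assumed.

\section{Background}

Outside Section~\ref{sec:learning}, we take $X=p^d$ with $d$ large. Constants
may depend on $p$, and $c>0$ may change from line to line. We set
$\mu(0)=\Lambda(0)=0$ and write $\norm t$ for the distance from $t$ to
$\mathbb Z$. The divisor function satisfies $\tau(n)\ll_\epsilon n^\epsilon$
and $\sum_{n\le y}\tau(n)^2\ll y(\log 2y)^3$.

\subsection{Progressions to prime power moduli}
There is $c_0>0$ such that, for all $y\le X$, all $b$, and all powers
$q\le e^{c_0\sqrt d}$ of $p$,
\begin{equation}\label{eq:pnt}
 \sum_{\substack{n\le y\\ n\equiv b\,(q)}}\mu(n)\ll Xe^{-c_0\sqrt d},\qquad
 \sum_{\substack{n\le y\\ n\equiv b\,(q)}}\Lambda(n)
 =\frac{\mathbf 1_{(b,q)=1}\,y}{\varphi(q)}+O\bigl(Xe^{-c_0\sqrt d}\bigr).
\end{equation}
This is the prime number theorem in progressions given by the classical
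zero-free region \cite[\S11.3]{MV}. No exceptional zero intervenes, because
the real characters to these moduli are induced by finitely many primitive
ones, of conductor dividing $8p$. For $\mu$, the case $p\mid b$ reduces to
coprime classes through $\mu(pn)=-\mu(n)\mathbf 1_{p\nmid n}$.

\subsection{Sums over separated points}
Let $\Theta\subset\T$ be $\delta$-separated, with $0<\delta\le1$. Comparison
with the harmonic series gives
\begin{equation}\label{eq:spacing}
 \sum_{\theta\in\Theta}\min(M,\norm\theta^{-1})\ll M+\delta^{-1}\log(2/\delta).
\end{equation}
If $|\xi-v/b|\le b^{-2}$ with $(v,b)=1$, then any $\lceil b/2\rceil$
consecutive multiples of $\xi$ are $1/(2b)$-separated. This yields
Vinogradov's bound, uniformly in $\beta\in\mathbb R$:
\begin{equation}\label{eq:vino}
 \sum_{n\le N}\min(M,\norm{\xi n+\beta}^{-1})\ll(N/b+1)(M+b\log 2b).
\end{equation}
Finally, let $T$ be a trigonometric polynomial of degree at most $\delta^{-1}$.
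The inequalities of Gallagher \cite[Lemma 1.2]{Mo} and Bernstein
\cite[Ch.~X, \S3]{Z} give
\begin{equation}\label{eq:gallagher}
 \sum_{\theta\in\Theta}|T(\theta)|\le\delta^{-1}\int_0^1|T|+\int_0^1|T'|
 \ll\delta^{-1}\int_0^1|T|.
\end{equation}

\section{Lower bounds for equivariant algorithms}\label{sec:learning}

Here we deduce Theorem~\ref{thm:learning} from Theorem~\ref{thm:main}. The
arguments are those of \cite{AB,ABM,P}, included for completeness.

An algorithm is \emph{$\cX$-equivariant} if translating the target translates
the law of the output in the same way. For query algorithms, this is meant
after matching up the oracles. Kernel methods with an invariant kernel and a
unique minimizer are equivariant. So are the Gaussian networks above:
translations of $\cX$ are rotations of $\mathbb R^{2d}$, which the first layer
absorbs \cite[Proposition 2.5]{AB}.

\begin{proof}[Proof of Theorem~\ref{thm:learning}]
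Let $\mathrm A=\max_\chi|\langle\mu,\chi\rangle|^2$, the maximum being over
characters of $\cX$. For digits, $\mathrm A\ll\Delta$ by
Theorem~\ref{thm:main}. For residues, the characters are linear phases, so
$\mathrm A\ll\Delta$ follows from Davenport's uniform bound
$\sum_{x<X}\mu(x)e(\theta x)\ll_A X(\log X)^{-A}$ \cite{D}.

By equivariance we may replace the target by $\mu_g(x)=\mu(gx)$, with $g$
uniform in $\cX$. Parseval's identity gives, for every $\phi$,
\begin{equation}\label{eq:align}
 \mathbb E_g|\langle\mu_g,\phi\rangle|^2
 =\sum_\chi|\langle\mu,\chi\rangle|^2|\langle\phi,\chi\rangle|^2
 \le\mathrm A\norm\phi_2^2 .
\end{equation}
If some element of a subspace $E$ gains $\varepsilon$ on $\mu_g$, then the
projection of $\mu_g$ to $E$ has squared norm at least $\varepsilon$. When $E$
is independent of $g$, this has probability at most
$\mathrm A\dim E/\varepsilon$, by \eqref{eq:align} and Markov's inequality.

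(1) The output lies in the span of the kernel sections at the sample points.
This span is independent of $g$ and has dimension at most
$\min(n,\dim\mathcal H)$.

(2) For a target $h$ and a model $f(\cdot;\theta)$, the update is
\[
 \theta_{k+1}=\theta_k+\eta_k\bigl(\langle h-f(\cdot;\theta_k),
 \Pi_R\nabla_\theta f(\cdot;\theta_k)\rangle+\xi_k\bigr),
 \qquad \xi_k\sim N(0,\sigma^2I),
\]
where $\Pi_R$ projects to the ball of radius $R$. Compare the runs with $h=0$
and $h=\mu_g$. At any given $\theta$ the inner products differ by a vector of
mean square length at most $\mathrm AR^2$, by \eqref{eq:align}. By the chain
rule, the relative entropy of the first run with respect to the second has mean
at most $T\mathrm AR^2/(2\sigma^2)$. By Pinsker's inequality, the mean total
variation distance is at most $(R/2\sigma)\sqrt{T\mathrm A}$. The first run is
independent of $g$, so it gains $\varepsilon$ on $\mu_g$ with probability at
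most $\mathrm A/\varepsilon$.

(3) A query is a function $\phi$ with $|\phi|\le1$, and the oracle must return
$\langle\mu_g,\phi\rangle$ to within $\sigma$. Let it return $0$ whenever it
may. The run in which all answers are $0$ is independent of $g$. By
\eqref{eq:align}, the actual run departs from it with probability at most
$q\mathrm A/\sigma^2$. We conclude as in (2).
\end{proof}

\section{Harmonic analysis of digital characters}\label{sec:fourier}

We use characters $\chi_a$ of any length $\ell$, viewed as $p^\ell$-periodic
functions. Put $G(t)=|p^{-1}\sum_{0\le u<p}e(ut)|$. For $a\in\F_p^\ell$,
summing digit by digit gives
\begin{equation}\label{eq:product}
 F_a(\theta):=\Bigl|p^{-\ell}\sum_{0\le x<p^\ell}\chi_a(x)e(-\theta x)\Bigr|
 =\prod_{0\le i<\ell}G(p^i\theta-a_i/p).
\end{equation}
Each factor is at most $1$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
 \sum_{u\bmod p^\ell}F_a(\theta+u/p^\ell)^2=1 .
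\end{equation}
We need one bound on average and one at rational points.

\begin{lem}\label{lem:l1}
There is $\gamma=\gamma(p)\in(0,1/2)$ such that, for all $a\in\F_p^\ell$, all
integers $0\le t\le\ell$ and all $p^{-t}$-separated sets $\Theta\subset\T$,
\[
 \sum_{\theta\in\Theta}F_a(\theta)\ll p^{(1/2-\gamma)t}.
\]
\end{lem}

\begin{proof}
Dropping factors from \eqref{eq:product}, we may assume $t=\ell$. Let
$S_a(\theta)=\sum_{u\bmod p^\ell}F_a(\theta+u/p^\ell)$.

When $\ell=2$, \eqref{eq:parseval} gives $S_a(\theta)\le p$, with equality only
if all $p^2$ terms equal $1/p$. Suppose they do. As $u$ runs over a class
modulo $p$, the second factor in \eqref{eq:product} is constant, while the
squares of the first factor sum to $1$. Hence $G^2=1/p$ at $p^2$ distinct
points. This is impossible, because $G^2-1/p$ is a nonzero trigonometric
polynomial of degree $p-1$ and has at most $2p-2$ zeros. By compactness, there
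is $\gamma\in(0,1/2)$ with $S_a(\theta)\le p^{1-2\gamma}$ for all $\theta$ and
all $a\in\F_p^2$.

For $\ell>2$, write $u=u'+p^{\ell-2}u''$ with $0\le u'<p^{\ell-2}$ and
$0\le u''<p^2$. Only the first two factors depend on $u''$, so
$S_a(\theta)\le p^{1-2\gamma}S_{(a_2,\dots,a_{\ell-1})}(p^2\theta)$. Iterating
and then integrating, we get
$p^\ell\int_0^1F_a=\int_0^1S_a\ll p^{(1/2-\gamma)\ell}$. Now apply
\eqref{eq:gallagher}.
\end{proof}

\begin{lem}\label{lem:rational}
There is $c_1>0$ with the following property. Let $s\ge1$ be an integer, and let
$a\in\F_p^\ell$ have $a_j\ne0$ for some $j\ge s$. Then
$F_a(b/r)\ll e^{-c_1\ell/s}$ for every reduced fraction $b/r$ with
$1\le r\le p^s$.
\end{lem}

\begin{proof}
Put $\theta=b/r$. If $r$ is a power of $p$ (including $r=1$), then
$p^j\theta\in\mathbb Z$, and the $j$-th factor in \eqref{eq:product} is
$G(-a_j/p)=0$.

Otherwise $\norm{p^i\theta}\ge p^{-s}$ for all $i\ge0$. We have
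$\norm{py}=p\norm y$ whenever $\norm y<1/(2p)$, so any $s$ consecutive indices
include an $i$ with $\norm{p^{i+1}\theta}\ge1/(2p)$. For this $i$ we have
$\norm{p^i\theta-a_i/p}\ge1/(2p^2)$. Since $G$ is continuous and equals $1$ only
at the integers, the $i$-th factor is at most $e^{-c_1}$. There are at least
$\lfloor\ell/s\rfloor$ such factors.
\end{proof}

Next we record what happens when a character is moved to higher digits.

\begin{lem}\label{lem:window}
Let $K$ and $Q=p^\lambda$ be powers of $p$ with $P=KQ\le X$, and let
$a\in\F_p^\lambda$. Write
\[
 g(x)=\chi_a(\lfloor x/K\rfloor)=\sum_{u\bmod P}\widehat g(u)e(ux/P),\qquad
 w(k)=\sum_{u\bmod P}|\widehat g(u)\widehat g(u+k)|.
\]
Then $\sum_{k\bmod P}w(k)\ll d^2Q^{1-2\gamma}$, and $w(k)\ll d\min(1,Q/|k|)$ for
$0<|k|\le P/2$.
\end{lem}

\begin{proof}
Summing the geometric series over $x\bmod K$ gives
\[
 |\widehat g(u)|\le\omega(u)F_a(u/Q),\qquad
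 \omega(u)=\min\Bigl(1,\frac1{K\norm{u/P}}\Bigr).
\]
Cut $[0,P)$ into $K$ blocks of length $Q$. The maxima of $\omega$ on the blocks
have sum $\ll\log 2K\ll d$. Applying Lemma~\ref{lem:l1} on each block gives
$\sum_u|\widehat g(u)|\ll dQ^{1/2-\gamma}$, and squaring gives the first claim.

One of $\norm{u/P}$ and $\norm{(u+k)/P}$ is at least $\frac12\norm{k/P}$, so
\[
 \omega(u)\omega(u+k)\le2\omega(k)\bigl(\omega(u)+\omega(u+k)\bigr).
\]
By Cauchy--Schwarz and \eqref{eq:parseval}, the sum of $F_a(u/Q)F_a((u+k)/Q)$
over any $Q$ consecutive $u$ is at most $1$. Summing over blocks again gives
$w(k)\ll d\,\omega(k)$, which is the second claim.
\end{proof}

\section{Proof of the number-theoretic results}\label{sec:proof}

\begin{defn}
A vector $a\in\F_p^\ell$ is \emph{$h$-deep} if $a_j\ne0$ for some $j$ with
$h\le j<\ell-h$.
\end{defn}

With $c_0$ as in \eqref{eq:pnt}, fix
\[
 H=\bigl\lfloor c_0\sqrt d/(8\log p)\bigr\rfloor .
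\]

\subsection{Shallow case}\label{sec:shallow}
Suppose that $a\in\F_p^d$ is not $2H$-deep. Then $\chi_a(x)$ depends only on the
lowest $2H$ and the highest $2H$ digits of $x$. Each choice of these digits
defines a residue class modulo $p^{2H}$ within an interval. By \eqref{eq:pnt},
\[
 \sum_{x<X}\mu(x)\chi_a(x)\ll p^{4H}Xe^{-c_0\sqrt d}\le Xe^{-c_0\sqrt d/2}.
\]

\subsection{Reduction of the deep case to Type I/II}\label{sec:reduction}
The remaining characters are handled by the following two estimates.

\begin{prop}[Type I]\label{prop:I}
There is $c_2>0$ such that, if $d/6\le\ell\le d$ and $a\in\F_p^\ell$ is
$H$-deep, then
\[
 \sum_{m\le p^{\ell/3}}\ \max_{J,z}\,
 \Bigl|\sum_{\substack{x\in J\\ x\equiv z\,(m)}}\chi_a(x)\Bigr|
 \ll p^\ell e^{-c_2\sqrt d}.
\]
Here $z$ runs over the integers and $J$ over intervals of length at most
$p^\ell$.
\end{prop}

\begin{prop}[Type II]\label{prop:II}
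Let $a\in\F_p^d$ be $2H$-deep, and let $M,N\ge X^{1/6}$ be powers of $p$ with
$MN=pX$. If $|\alpha_m|,|\beta_n|\le1$, then
\[
 B:=\sum_{\substack{m\le M,\ n\le N\\ mn<X}}\alpha_m\beta_n\chi_a(mn)
 \ll Xe^{-c\sqrt d}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:shallow} we may assume that $a$ is $2H$-deep. Let
$U=X^{1/6}$, and let $\mu_\le$ and $\mu_>$ be the restrictions of $\mu$ to
$[1,U]$ and $(U,\infty)$. Vaughan's identity \cite[\S13.4]{IK} reads
$\mu=2\mu_\le-\mu_\le*\mu_\le*1+\mu_>*\mu_>*1$. It gives
\[
 \sum_{x<X}\mu(x)\chi_a(x)=O(U)
 -\sum_{\substack{m\le U^2\\ mn<X}}\alpha_m\chi_a(mn)
 +\sum_{\substack{m,n>U\\ mn<X}}\alpha'_m\mu(n)\chi_a(mn),
\]
with $|\alpha_m|,|\alpha'_m|\le\tau(m)$. For $V\ge1$, the terms with
$\tau(m)>V$ contribute
\[
 \ll \frac XV\sum_{m<X}\frac{\tau(m)^2}{m}\ll \frac{Xd^4}V .
\]
Remove them. To the first sum apply Proposition~\ref{prop:I} with $\ell=d$.
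Split the second into $O(d)$ ranges $M/p<m\le M$, with $M$ a power of $p$. In
such a range $n<N:=pX/M$, and $M,N>U$ unless the range is empty, so
Proposition~\ref{prop:II} applies. The total is
$\ll U+Xd^4/V+dVXe^{-c\sqrt d}$. Take $V=e^{c\sqrt d/2}$.
\end{proof}

\subsection{Type I analysis}

\begin{proof}[Proof of Proposition~\ref{prop:I}]
Put $Y=p^{\ell-H}$ and $a'=(a_0,\dots,a_{\ell-H-1})$. Then $a'$ still has a
nonzero entry at some $j\ge H$. Cut $J$ at the multiples of $Y$. There are at
most two incomplete blocks, and they contribute $O(Y/m)$ because $m\le Y$.
There are at most $p^H$ complete blocks. On each of them $\chi_a$ is a
unimodular constant times $\chi_{a'}$. Detecting the congruence with additive
characters, we see that each contributes at most
$(Y/m)\sum_{b\bmod m}F_{a'}(b/m)$. After reducing the fractions to lowest terms,
the sum to be estimated is therefore
\[
 \ll dp^\ell\Bigl(p^{-H}+\sum_{r\le p^{\ell/3}}\frac1r
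 \sum_{\substack{b\bmod r\\(b,r)=1}}F_{a'}(b/r)\Bigr).
\]

Let $s=\lfloor\delta\sqrt d\rfloor$, where the constant $\delta>0$ is so small
that $s\le H$ and $\delta^2\log p<c_1/7$. Since $\ell-H\ge d/7$,
Lemma~\ref{lem:rational} shows that the terms with $r\le p^s$ have sum
$\ll p^se^{-c_1d/(7s)}\ll e^{-c\sqrt d}$.

Split the other terms into ranges $p^{t-1}<r\le p^t$ with $t>s$. The fractions
in one range are $p^{-2t}$-separated, and $2t\le2\ell/3+2\le\ell-H$. By
Lemma~\ref{lem:l1}, the range contributes
$\ll p^{-t}p^{(1-2\gamma)t}=p^{-2\gamma t}$. The sum over $t>s$ is
$\ll p^{-2\gamma s}\ll e^{-c\sqrt d}$.
\end{proof}

\subsection{Type II analysis}

\begin{proof}[Proof of Proposition~\ref{prop:II}]
By symmetry assume $M\le N$. Let $L$ be the largest power of $p$ not exceeding
$e^{c_2\sqrt d/3}$, and put $Q=ML^2=p^\lambda$. Thus
$d/6\le\lambda\le d/2+O(\sqrt d)$. Choose $j$ with $a_j\ne0$ and
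$2H\le j<d-2H$, and set
\[
 \kappa=\min(j-H,\ d-H-\lambda),\qquad K=p^\kappa,\qquad P=KQ.
\]
Then $H\le j-\kappa<\lambda-H$, so the window
$a'=(a_\kappa,\dots,a_{\kappa+\lambda-1})$ is $H$-deep. It also stays away from
both ends:
\begin{equation}\label{eq:ends}
 K\ge p^H,\qquad P\le Xp^{-H}.
\end{equation}
Let $g(x)=\chi_{a'}(\lfloor x/K\rfloor)$, and define $w$ as in
Lemma~\ref{lem:window}.

\medskip\noindent\emph{Step 1: passing to the window.}
We have $KL=P/(ML)\le N$, so $KL$ divides $N$. Hence $\{1,\dots,N\}$ splits into
$N/L$ progressions of length $L$ and difference $K$. Apply Cauchy--Schwarz over
$m$ and these progressions, and expand the square. For some $1\le r<L$ we get
\[
 |B|^2\ll\frac{X^2}L+X\sum_{n\le N}
 \Bigl|\sum_{m\in I_n}\chi_a(mn+mrK)\overline{\chi_a(mn)}\Bigr|,
\]
where $I_n=\{m\le M:m(n+rK)<X\}$ is an interval.

Adding $mrK<P/L$ to $mn$ changes no digit outside the window, unless
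$mn\bmod P$ lies in $[P-P/L,P)$. There are $pX/L$ such values of $mn$ up to
$pX$. By Cauchy--Schwarz and the mean square of $\tau$, they come from
$\ll Xd^{3/2}L^{-1/2}$ pairs $(m,n)$. Therefore
\begin{equation}\label{eq:CS}
 |B|^2\ll X^2d^{3/2}L^{-1/2}+X\Sigma,\qquad
 \Sigma=\sum_{n\le N}\Bigl|\sum_{m\in I_n}g(mn+mrK)\overline{g(mn)}\Bigr|.
\end{equation}
Into $\Sigma$ we insert the expansion
\[
 g(mn+mrK)\overline{g(mn)}=\sum_{k,u\bmod P}\widehat g(u+k)
 \overline{\widehat g(u)}\,e\Bigl(m\Bigl(\frac{kn}P+\frac{(u+k)r}Q\Bigr)\Bigr).
\]

\medskip\noindent\emph{Step 2: the terms with $k=0$.}
By Parseval's identity, these terms add up to
\[
 \frac1P\sum_{x\bmod P}g(x+mrK)\overline{g(x)}
 =\frac1Q\sum_{z\bmod Q}\chi_{a'}(z+mr)\overline{\chi_{a'}(z)}.
\]
As $m$ runs over $I_n$, the number $z+mr$ runs over a class modulo
$r\le Q^{1/3}$ in an interval of length at most $Q$. By
Proposition~\ref{prop:I} with $\ell=\lambda$, the sum over $m$ is
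$\ll Qe^{-c_2\sqrt d}\le M/L$. So these terms contribute $O(X/L)$ to $\Sigma$.

\medskip\noindent\emph{Step 3: the terms with $k\ne0$.}
Summing the geometric series in $m$ bounds their contribution by
\begin{equation}\label{eq:off}
 \sum_{0<|k|\le P/2}w(k)W(k),\qquad
 W(k)=\sup_{\beta\in\mathbb R}\sum_{n\le N}
 \min\bigl(M,\norm{kn/P+\beta}^{-1}\bigr).
\end{equation}
Put $D=Q^{1-\gamma}$. Since $L=X^{o(1)}$, we have $D=o(M)$. For each $k$,
Dirichlet's theorem provides integers $b,v,t$ with
\[
 bk=vP+t,\qquad (b,v)=1,\qquad 1\le b\le X/D,\qquad |t|\le DP/X.
\]
Then $|k/P-v/b|\le b^{-2}$, so \eqref{eq:vino} applies; we use it when $v\ne0$.
When $v=0$ we have $b=1$ and $N|k|/P\le pD/M\le1/2$. The points $kn/P+\beta$ are
then $|k|/P$-separated, and we use \eqref{eq:spacing}. As $M\le N\ll X/D$, the
outcome is
\begin{equation}\label{eq:W}
 \frac{W(k)}X\ll\frac dD+
 \begin{cases}dP/(X|k|)&\text{if }v=0,\\ 1/b&\text{if }v\ne0.\end{cases}
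\end{equation}
We sum this against $w(k)$, using Lemma~\ref{lem:window}. The term $d/D$ gives
$O(d^3Q^{-\gamma})$, and the case $v=0$ gives $O(d^3P/X)$.

If $v\ne0$, then $b|k|\ge|v|P/2$, and so
\[
 \frac{w(k)}b\ll\frac{dQ}{b|k|}\ll\frac d{K|v|}.
\]
We count the $k$ that lead to a given $v$. If $t=0$, then $b$ divides $P$, which
leaves at most $d$ choices of $b$ and hence of $k$. There are at most $2DP/X$
nonzero values of $t$. For each of them $k$ divides $vP+t$, and
$0<|vP+t|\le X^2$, which leaves $O(X^{\gamma/12})$ choices of $k$. Summing over
$0<|v|\le X$, the case $v\neq0$ gives
\[
 \ll\frac{d^2}K\Bigl(d+X^{\gamma/12}\frac{DP}X\Bigr)
 =\frac{d^3}K+d^2X^{\gamma/12}\,\frac{Q^{2-\gamma}}X.
\]
Now $Q^2\le pXL^4$ and $Q\ge X^{1/6}$, so the last term and $d^3Q^{-\gamma}$ are
both at most $X^{-\gamma/12+o(1)}$. By \eqref{eq:ends}, the sum
\eqref{eq:off} is therefore $\ll Xd^3p^{-H}$.

Returning to \eqref{eq:CS}, we obtain
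$|B|^2\ll X^2d^3(L^{-1/2}+p^{-H})\ll X^2e^{-c\sqrt d}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it
\eqref{eq:old} and Theorem~\ref{thm:learning}.

\subsection{Primes with linear digit conditions}

\begin{proof}[Proof of Theorem~\ref{thm:pnt}]
Let $\nu(x)=\frac p{p-1}\mathbf 1_{x_0\ne0}$. We claim that, for every
$a\in\F_p^d$,
\begin{equation}\label{eq:Lambda}
 \sum_{x<X}(\Lambda(x)-\nu(x))\chi_a(x)\ll Xe^{-c\sqrt d}.
\end{equation}
If $a$ is not $2H$-deep, argue as in Section~\ref{sec:shallow}. Indeed, the sum
of $\nu$ over a progression modulo $p^{2H}$ equals the main term in
\eqref{eq:pnt} up to $O(1)$.

If $a$ is $2H$-deep, then $\sum_{x<X}\nu(x)\chi_a(x)=0$, as we see by summing
over a digit $j\ge1$ with $a_j\ne0$. For $\Lambda$, repeat
Section~\ref{sec:reduction} with Vaughan's identity in the form
\[
 \Lambda=\Lambda_\le+\mu_\le*\log-\,(\mu_\le*\Lambda_\le)*1+(\mu_>*1)*\Lambda_> .
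\]
The first term contributes $O(U)$. Proposition~\ref{prop:I} handles the second
after partial summation, and the third because
$|\mu_\le*\Lambda_\le|\le\log$. The fourth is treated by
Proposition~\ref{prop:II} as before, using $\Lambda(n)\ll d$. Only an extra
factor $O(d)$ is lost, which proves \eqref{eq:Lambda}.

The indicator of $\mathcal V$ is an average of unimodular multiples of the
characters $\chi_a$ that are constant on $\mathcal V$. So \eqref{eq:Lambda} lets
us replace $\Lambda$ by $\nu$ in the sum over $\mathcal V$. Finally, $x_0$ is
either constant or equidistributed on $\mathcal V$, and in each case the sum of
$\nu$ over $\mathcal V$ is $\mathfrak S|\mathcal V|$.
\end{proof}

\end{document}
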